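\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Arcs on Surfaces of Large Genus Intersecting at Most Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Smith and Przytycki conjectured that an orientable punctured surface of
Euler characteristic $\chi<0$ carries at most $|\chi|(|\chi|+1)(|\chi|+2)$
non-homotopic essential simple arcs pairwise intersecting at most twice.
We disprove this. The once-punctured surface of genus $g$ carries
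$64\binom g3$ such arcs, which exceeds the conjectured bound for all
$g\ge12$, and asymptotically by a factor of $\frac43$. When $k$
intersections are allowed, the gap between these surfaces and spheres
grows exponentially in $k$. Our method also gives the leading term of the
maximal size of a $k$-system of closed curves in fixed genus.

\tableofcontents

\section{Introduction}
An ideal triangulation of a punctured surface $S$ has $3|\chi|$ edges,
so the clique number of the arc graph $\mc A^0(S)$ depends only on the
Euler characteristic $\chi$. We ask whether the same holds for the
graph $\mc A^k(S)$, in which two homotopy classes of arcs are adjacent
when they can be drawn with at most $k$ intersections.

Przytycki \cite{P} proved that the clique number of $\mc A^k(S)$ has order
$|\chi|^{k+1}$. For $k=1$ he found that it equals $2|\chi|(|\chi|+1)$,
whatever the genus. On spheres, he also solved the case $k=1$ for arcs with
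prescribed endpoints. The corresponding problem for $k=2$ was solved by
Bar-Natan \cite{B} for equal endpoints and by Douba \cite{D} for distinct
ones. Smith and Przytycki \cite{SP} showed that on a sphere the clique
number of $\mc A^2(S)$ is $|\chi|(|\chi|+1)(|\chi|+2)$, and they built
cliques of this size in every genus.

\begin{Definition}
  Let $S_{g,n}$ be the orientable surface of genus $g$ with $n$
  punctures. An \emph{arc} is an embedded path between two punctures,
  possibly equal, which cannot be homotoped into a puncture. For arcs or
  simple closed curves $\alpha,\beta$, let $i(\alpha,\beta)$ be the least
  number of intersections between transverse representatives. Common
  endpoints are not counted.
\end{Definition}

\begin{Definition}
  A \emph{$k$-system} is a family of pairwise non-homotopic arcs, or of
  pairwise non-homotopic simple closed curves, with
  $i(\alpha,\beta)\le k$ for all distinct members $\alpha,\beta$.
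  When $n\ge1$ and $\chi(S_{g,n})<0$, we write:
  \begin{enumerate}
    \item $A_k(g,n)$ for the largest size of a $k$-system of arcs on
      $S_{g,n}$;
    \item $D_k(g,n)$, if $n\ge2$, for the largest size of a $k$-system of
      arcs joining two given distinct punctures.
  \end{enumerate}
\end{Definition}

\begin{Conjecture}[{Smith--Przytycki \cite[Remark 1.2]{SP}}]
  In every genus,
  \[ A_2(g,n)=|\chi|(|\chi|+1)(|\chi|+2). \]
\end{Conjecture}

Our main result shows that the conjecture is false. A handle costs as much
Euler characteristic as two punctures, but it can do the work of four.

\begin{Theorem}\label{main}
  For $k\ge1$, the number $A_k(g,n)$ is at least the coefficient of
  $t^{k+1}$ in $(1+4t)^g(1+t)^{n-1}$. In particular, for all $g\ge12$,
  \[ A_2(g,1)\ \ge\ 64\binom g3\ >\ |\chi|(|\chi|+1)(|\chi|+2). \]
\end{Theorem}

We complement this with upper bounds.

\begin{Theorem}\label{upper}
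  Let $k\ge1$.
  \begin{enumerate}
    \item For fixed $g$ and $n\to\infty$,
      \[ A_k(g,n)\le\Big(\frac{2}{(k-1)!}+o(1)\Big)n^{k+1}. \]
    \item With an absolute implied constant,
      \[ D_1(g,n)=\tfrac12(4g+n)^2+O(g+n). \]
    \item For $m\ge1$,
      \[ 4g\binom mk\le D_k(g,m+2)-\binom m{k+1}
         \le(4g+2k)\binom mk+O_{g,k}(m^{k-1}). \]
  \end{enumerate}
\end{Theorem}

The surfaces $S_{g,1}$ and $S_{0,2g+1}$ have the same Euler characteristic,
and Theorem~\ref{main} together with part (1) gives
\[ \liminf_{g\to\infty}\frac{A_k(g,1)}{A_k(0,2g+1)}\ge\frac{2^k}{k(k+1)}. \]
Parts (2) and (3) show that, in the ranges they cover, four punctures per
handle is the correct rate. We do not determine the asymptotics of
$A_2(g,1)$: its ratio to $|\chi|^3$ lies between $\frac43-o(1)$ and
$2+o(1)$. An application to closed curves is given in
Corollary~\ref{curves}.

\section{Proof Plan}
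We start from the counting argument of Bar-Natan \cite{B}, which develops
the one in \cite[Theorem 1.7]{P}. When a puncture is forgotten, the arcs
that become homotopic are accounted for by strips containing that puncture,
and the strips give a family with one intersection fewer.

We use this idea in both directions. Read backwards, it says that arcs
which pass through a common point, and can afford an intersection there,
may be doubled by puncturing that point. We will see that the same single
intersection can pay for a handle, and then each arc has five copies
instead of two. This gives:

\begin{Proposition}\label{examples}
  Let $k\ge1$, and let $M$ be the coefficient of $t^{k+1}$ in
  $(1+4t)^g(1+t)^m$. There is a $k$-system of $M$ arcs on $S_{g,m+1}$, and
  a $k$-system of $M$ arcs joining two given distinct punctures of
  $S_{g,m+2}$.
\end{Proposition}

To read the argument forwards for every $k$, we need to be able to repeat
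it on the strips. We do so by turning the forgotten puncture into a
crosscap. From now on, surfaces may be non-orientable, and $S^c_{g,n}$
denotes $S_{g,n}$ with $c$ crosscaps added.

\begin{Definition}\label{defcore}
  A \emph{strand} is an arc with distinct endpoints, or a simple closed
  curve that is not null-homotopic. Peripheral curves are allowed. Let $x$
  be a puncture of $S$.
  \begin{enumerate}
    \item $\bar S$ is the surface obtained by filling in $x$.
    \item $\hat S$ is obtained from $\bar S$ by replacing a small disk
      around $x$ with a M\"obius band. Its central curve is denoted by $E$.
    \item A \emph{core} is a strand $\sigma$ of $\bar S$ through $x$. Its
      \emph{sides} are the two strands of $S$ obtained by pushing it off
      $x$. Its \emph{blow-up} $\hat\sigma$ is the strand of $\hat S$ which
      agrees with $\sigma$ outside the disk and crosses $E$ once.
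  \end{enumerate}
\end{Definition}

\begin{Proposition}\label{removal}
  Let $k\ge1$, and let $S$ have at least three punctures besides $x$. Let
  $\mc A$ be a finite $k$-system of strands on $S$ which remain strands on
  $\bar S$, and let $\bar{\mc A}$ be the set of their homotopy classes on
  $\bar S$. There is a $(k-1)$-system $\hat{\mc A}$ on $\hat S$, consisting
  of blow-ups of cores whose classes lie in $\bar{\mc A}$, such that
  \[ |\mc A|\le|\bar{\mc A}|+|\hat{\mc A}|. \]
\end{Proposition}

Note that $\bar{\mc A}$ is again a $k$-system. The results depend on each
other as follows:
\begin{align*}
  \text{Proposition~\ref{examples}}&\ \Rightarrow\ \text{Theorem~\ref{main}},\\
  \text{Proposition~\ref{examples}}+\text{Proposition~\ref{removal}}
  &\ \Rightarrow\ \text{Theorem~\ref{upper}}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{examples}]
  Take $m=n-1$. On $S_{g,1}$ we have $|\chi|=2g-1$, and
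  \[ 64\binom g3-(2g-1)(2g)(2g+1)=\frac g3\big(8g(g-12)+70\big), \]
  which is positive for $g\ge12$. For $g=12$ we get $14080$ arcs, against
  the conjectured $13800$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper} from the propositions]
  On a fixed surface, $k$-systems have bounded size. See \cite{JMM}, or
  apply the bounds of \cite{P} to the orientation cover. This provides the
  initial values for the recursions below.

  (1) Consider $S^c_{g,n+1}$ with a distinguished puncture $s$. Let
  $b_j(c,n)$ be the largest size of a $j$-system of arcs from $s$ to the
  other $n$ punctures. In such a system, some puncture $x\neq s$ is an
  endpoint of at most a fraction $\frac1n$ of the arcs. Discard those arcs
  and apply Proposition~\ref{removal}. After dividing by $n-1$ we get, for
  $j\ge1$ and $n\ge3$,
  \[ \frac{b_j(c,n)}n\le\frac{b_j(c,n-1)}{n-1}+\frac{b_{j-1}(c+1,n-1)}{n-1}. \]
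  By Lemma~\ref{disjoint} below, $b_0(c,n)\le2n+O_{g,c}(1)$. Summing over
  $n$ and using induction on $j$, we obtain
  $b_j(c,n)\le(2/j!+o(1))n^{j+1}$ for fixed $g,c,j$. Finally,
  $A_k(g,n)\le|\chi|\,b_{k-1}(0,n)$ by Lemma~\ref{nibs}(2).

  (2), (3) The lower bounds follow from Proposition~\ref{examples}. For
  the upper bounds, let $d_j(c,m)$ be the largest size of a $j$-system of
  arcs joining two given distinct punctures of $S^c_{g,m+2}$.
  Lemma~\ref{disjoint} and Proposition~\ref{removal} give
  \begin{align*}
    d_0(c,m)&\le m+4g+2c &&(m\ge1),\\
    d_j(c,m)&\le d_j(c,m-1)+d_{j-1}(c+1,m-1) &&(j\ge1,\ m\ge2).
  \end{align*}
  By induction on $j\ge1$,
  \[ d_j(c,m)\le\binom m{j+1}+(4g+2c+2j)\binom mj+O_{g,c,j}(m^{j-1}), \]
  which proves (3). By Lemma~\ref{nibs}(1), $d_1(0,m)\le8g^2+12g+4$ for
  $m\le1$. Hence, for $m\ge2$,
  \[ d_1(0,m)\le8g^2+12g+4+\sum_{l=1}^{m-1}(l+4g+2)
     =\tfrac12(4g+m)^2+O(g+m), \]
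  which proves (2).
\end{proof}

\section{Helpful Lemmas}
We think of punctures as marked points, and we use freely that homotopic
arcs, and homotopic strands, are isotopic \cite{E}.

\begin{Definition}
  Transverse strands $\alpha,\beta$ are in \emph{minimal position} if they
  meet in $i(\alpha,\beta)$ points. A \emph{bigon} between them is an
  embedded disk bounded by a subarc of each, whose two corners are
  intersection points and whose interior avoids $\alpha$, $\beta$ and the
  punctures. A \emph{half-bigon} is defined in the same way, except that
  one corner is a common endpoint.
\end{Definition}

The next lemma is standard. See \cite[Section 1.2]{FM}, and \cite{E,HS} for
surfaces that need not be orientable.

\begin{Lemma}\label{bigon}
  Two transverse strands are in minimal position exactly when they form no
  bigon and no half-bigon. Any finite list of strands can be put pairwise
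  in minimal position.
\end{Lemma}

\begin{Lemma}\label{overlap}
  Let $\alpha\neq\beta$ be piecewise smooth arcs or simple closed curves.
  Suppose that $\alpha\cap\beta$ has finitely many components, of which $b$
  are compact. Then $i(\alpha,\beta)\le b$.
\end{Lemma}
\begin{proof}
  Push $\beta$ off $\alpha$ along each component. Along a compact component
  it has to change sides at most once. Along a component that runs into a
  puncture it does not have to change sides.
\end{proof}

\begin{Lemma}\label{disjoint}
  Let $n\ge3$. Consider a $0$-system of $e$ arcs on $S^c_{g,n}$, each
  joining a fixed puncture $s$ to some other puncture. If $v$ punctures
  occur as endpoints, then $e\le n+v+4g+2c-4$ whenever $e\ge1$.
\end{Lemma}
\begin{proof}
  The arcs form a bipartite graph on the closed surface $S^c_{g,0}$. Let
  $R$ be a complementary region with $\ell$ sides and $p$ punctures inside.
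  Then $\chi(R)\le\ell/4+p/2$, where $R$ is taken with its punctures filled
  in. Indeed, $\ell$ is even, and a disk with $\ell=2$ must contain a
  puncture. Summing over the regions gives
  $2-2g-c\le v-e+e/2+(n-v)/2$.
\end{proof}

\begin{Lemma}[Przytycki]\label{nibs}
  Let $S$ be an orientable punctured surface with $\chi<0$.
  \begin{enumerate}
    \item A $1$-system of arcs on $S$ has at most $2|\chi|(|\chi|+1)$
      members.
    \item Let $k\ge1$, and add a puncture $s$ to $S$. If every
      $(k-1)$-system of arcs from $s$ to the original punctures has at most
      $b$ members, then every $k$-system of arcs on $S$ has at most
      $|\chi(S)|\,b$ members.
  \end{enumerate}
\end{Lemma}
Part (1) is \cite[Theorem 1.2]{P}. Part (2) is the inductive step in the
proof of \cite[Theorem 1.5]{P}; see also \cite[Section 3]{SP}.

\section{Examples}\label{secex}
Here we prove Proposition~\ref{examples}. For $g=0$ the construction is a
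piecewise linear version of Bar-Natan's graphs of polynomials
\cite[Section 4]{B}. The new ingredient is the following handle.

The torus $\R^2/(2\Z)^2$ is tiled by the four squares
\begin{align*}
  Q&=[0,1]\times[0,1], & H&=[1,2]\times[0,1],\\
  V&=[0,1]\times[1,2], & C&=[1,2]\times[1,2].
\end{align*}
Each square is embedded, and all four have the same vertices and the same
pairs of opposite vertices. Let $T$ be the torus with the interior of $Q$
removed. Each pair of opposite corners of $Q$ is joined in $T$ by three
diagonals, one in each of $H,V,C$. Away from their endpoints, two of these
six diagonals meet only if they lie in the same square, and then they cross
once.

Now draw a row of $2(g+m)$ unit squares $[l-1,l]\times[0,1]$ in the plane.
Call them \emph{cells}, and name them $P_1,Q_1,\dots,P_{g+m},Q_{g+m}$ from
left to right. We refer to $P_j\cup Q_j$ as the \emph{$j$th block}. For
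$j\le g$, replace $Q_j$ by a copy of $T$, identifying $\partial Q_j$ with
$\partial Q$ by a translation. For $j>g$, puncture $Q_j$ at its centre.
Counting $\infty$ as a puncture, we obtain $S_{g,m+1}$.

\begin{Definition}
  A \emph{route} comes in from the left along the line $y=1$, crosses the
  cells one after another, and leaves horizontally to the right. It crosses
  each cell along its top side, along its bottom side, or along a diagonal.
  In the last case it makes a \emph{switch}. From a given left corner there
  is one diagonal in $P_j$, there are three in a handle, and there are none
  in a punctured cell. We allow at most one switch in each block.
\end{Definition}

A block with a handle offers four ways to switch, and any other block
offers one. So the number of routes with exactly $r$ switches is the
coefficient of $t^r$ in $(1+4t)^g(1+t)^m$. Every route is embedded.

\begin{Lemma}\label{routes}
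  If $\alpha\ne\beta$ are routes with $r$ switches each, then
  $\alpha\cap\beta$ consists of two rays and at most $r-1$ compact
  components.
\end{Lemma}
\begin{proof}
  The routes begin at the same height and end at the same height, which
  gives the two rays. A compact component is either a crossing of two
  diagonals, or a path of sides and diagonals, possibly a single vertex.
  We regard such a path as having a left end and a right end, and a ray as
  having one end. Consider a cell which $\alpha$ and $\beta$ cross
  differently. There are three cases.
  \begin{itemize}
    \item Exactly one route switches. The routes share one corner of the
      cell, so the cell accounts for one end and one switch.
    \item Both switch in the same direction. They use different diagonals
      of a handle and meet only at two corners, so the cell accounts for
      two ends and two switches.
    \item They switch in opposite directions. They share no corner, so the
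      cell accounts for at most one crossing and two switches.
  \end{itemize}
  Every end and every crossing arises in this way. If there are $b$ compact
  components, then $2b+2\le2r$.
\end{proof}

\begin{Lemma}\label{distinct}
  For $r\ge2$, the routes with $r$ switches are pairwise non-homotopic, and
  none of them can be homotoped into a puncture.
\end{Lemma}
\begin{proof}
  Suppose that two such routes $\alpha,\beta$ are homotopic as unoriented
  arcs. We show that they are equal.

  \emph{Step 1.} The lines $\{3/2\}\times\R$ and $\R\times\{3/2\}$ give two
  closed curves in the interior of each handle. A route meets them $(1,0)$,
  $(0,1)$ or $(1,1)$ times if it switches through $H$, $V$ or $C$,
  respectively. It misses them if it does not switch in that handle.
  Intersection numbers mod $2$ are homotopy invariants. So $\alpha$ and
  $\beta$ switch in the same handles $Q_j$, say for $j\in I$, and they use
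  the same square in each.

  \emph{Step 2.} Remove the interiors of the cells $Q_j$ with $j\notin I$,
  together with their handles and punctures. No removed piece is a disk, so
  the remaining subsurface $S_I$ is $\pi_1$-injective. It contains both
  routes and a neighbourhood of $\infty$. Lifts of $\alpha$ and $\beta$ to
  the universal cover with the same ends therefore lie in a single, simply
  connected, component of the preimage of $S_I$. Hence $\alpha$ and $\beta$
  are homotopic in $S_I$.

  \emph{Step 3.} Let $j<j'$ be consecutive indices outside $I$. Join
  $\partial Q_j$ to $\partial Q_{j'}$ by the path $\lambda\subset S_I$ which
  follows $y=\frac12$, passing through the square $H$ of each handle on the
  way. By Step~2, the two routes meet $\lambda$ equally often mod $2$.
  By Step~1, they meet it equally often inside the handles. Neither route
  switches in $P_l$ for $j<l<j'$, because it already switches in $Q_l$. It
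  follows that $\alpha$ switches in $P_{j'}$ if and only if $\beta$ does.

  The only cell left undecided is $P_{j_0}$, where $j_0$ is the least index
  outside $I$, if there is one. It is decided by the total number of
  switches. Switches alternate in direction, beginning downwards, so
  $\alpha=\beta$.

  Finally, for a route that can be homotoped into $\infty$, all the
  invariants above vanish. Then $I$ is empty and the only possible switch
  is in $P_1$, contrary to $r\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
  By Lemmas~\ref{overlap}, \ref{routes} and~\ref{distinct}, the $M$ routes
  with $k+1$ switches form a $k$-system on $S_{g,m+1}$. For the second
  statement, add a puncture on their common final ray and let them end
  there. The proof of Lemma~\ref{distinct} applies without change.
\end{proof}

\section{Strips and Convexity}
In this section and the next, $S$ and $x$ are as in
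Proposition~\ref{removal}. Fix the class $a$ of a strand on $\bar S$, and
set $\eps=i(a,a)$. Thus $\eps=1$ for a one-sided curve and $\eps=0$
otherwise.

\begin{Definition}
  Let $G_a$ be the graph whose vertices are the classes of strands on $S$
  that become $a$ on $\bar S$. Two vertices are \emph{neighbours} if they
  are the sides of a core.
\end{Definition}

Neighbouring arcs bound a strip containing only $x$, as in \cite{B}. For
closed curves on orientable surfaces, Kent, Leininger and Schleimer
\cite{KLS} showed that fibres of this kind are trees. A weaker statement is
enough for us.

\begin{Lemma}\label{bipartite}
  The graph $G_a$ is connected and has no closed walk of odd length.
\end{Lemma}
\begin{proof}
  A generic isotopy on $\bar S$ moves a strand across $x$ finitely many
  times, and each passage follows an edge of $G_a$. So $G_a$ is connected.

  A closed walk of length $\ell$ gives an isotopy from a strand to itself
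  with $\ell$ transverse passages across $x$. Fill in all the punctures.
  The isotopy defines a map from a sphere, torus or Klein bottle to the
  resulting closed surface, and this map has degree $\ell$ mod $2$. Its
  image misses some puncture, since $\bar S$ has at least three and a
  strand has at most two endpoints. So $\ell$ is even.
\end{proof}

\begin{Lemma}\label{neighbours}
  Let $\alpha,\beta$ represent distinct vertices of $G_a$ and be in minimal
  position on $S$. They are neighbours if and only if
  $i(\alpha,\beta)=\eps$. If they are not neighbours, then on $\bar S$ they
  form a bigon or half-bigon containing $x$.
\end{Lemma}
\begin{proof}
  We always have $i(\alpha,\beta)\ge\eps$, and the sides of a core can be
  drawn with $\eps$ intersections.

  Conversely, suppose that $\alpha,\beta$ meet in $\eps$ points. If
  $\eps=0$, they bound a strip or an annulus on $\bar S$. If $\eps=1$,
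  their closed lifts to the M\"obius band cover of $\bar S$ must meet. So,
  suitably oriented, they are homotopic as loops based at their crossing,
  and they bound a disk with two corners at that crossing. In each case the
  region contains $x$, because $\alpha,\beta$ are not isotopic on $S$. A
  core running through this region has sides $\alpha$ and $\beta$.

  If they meet in more than $\eps$ points, they are not in minimal position
  on $\bar S$. By Lemma~\ref{bigon} they form a bigon or half-bigon there.
  It contains $x$, as they are in minimal position on $S$.
\end{proof}

For $2$-systems on a disk, Bar-Natan shows that an intermediate arc can be
inserted between two intersecting arcs that become homotopic
\cite[Section 6]{B}. The following lemma does this for all $k$ and all
surfaces.

\begin{Lemma}\label{convex}
  Let $\alpha_0\ne\alpha_2$ be neighbours of $\alpha_1$ in $G_a$. For every
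  strand $\delta$ on $S$,
  \[ 2\,i(\alpha_1,\delta)\le i(\alpha_0,\delta)+i(\alpha_2,\delta). \]
\end{Lemma}
\begin{proof}
  Put the four strands pairwise in minimal position, with no triple points.
  By Lemma~\ref{bipartite}, $\alpha_0$ and $\alpha_2$ are not neighbours,
  so they form a bigon or half-bigon containing $x$. Exchange its two
  boundary arcs between $\alpha_0$ and $\alpha_2$. This produces a
  neighbour $\gamma_0$ of $\alpha_0$ and a neighbour $\gamma_2$ of
  $\alpha_2$. They are made of the same pieces as $\alpha_0,\alpha_2$, so
  \begin{equation}\label{swap}
    i(\gamma_0,\eta)+i(\gamma_2,\eta)\le i(\alpha_0,\eta)+i(\alpha_2,\eta)
    \qquad\text{for }\eta\in\{\alpha_1,\delta\}.
  \end{equation}
  For $\eta=\alpha_1$ the right side is $2\eps$, so both terms on the left
  equal $\eps$. By Lemma~\ref{neighbours}, each of $\gamma_0,\gamma_2$ is
  either $\alpha_1$ or a neighbour of $\alpha_1$. The second option would
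  give a closed walk of length three. Thus
  $\gamma_0=\gamma_2=\alpha_1$ in $G_a$, and \eqref{swap} with
  $\eta=\delta$ is the desired inequality.
\end{proof}

\begin{Corollary}\label{fill}
  A $k$-system $\mc A$ as in Proposition~\ref{removal} is contained in a
  finite $k$-system $\mc A'$, with the same image $\bar{\mc A}$, which
  meets each $G_a$, $a\in\bar{\mc A}$, in a connected subgraph.
\end{Corollary}
\begin{proof}
  Let $\alpha,\beta\in\mc A$ lie in $G_a$, and let $\gamma$ lie on a
  shortest path between them. For $\delta\in\mc A$, the function
  $i(\cdot,\delta)$ is convex along this path by Lemma~\ref{convex}. It is
  at most $k$ at both ends, even when $\delta\in\{\alpha,\beta\}$, since
  $\eps\le1\le k$. So $\gamma$ can be added to $\mc A$. Add the vertices of
  the path one at a time, and repeat for every such pair $\alpha,\beta$
  from the original system.
\end{proof}

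\section{Crosscaps and Proposition~\ref{removal}}

\begin{Lemma}\label{blowup}
  Let $k\ge1$, and let $\sigma,\tau$ be cores whose sides all belong to one
  $k$-system. Suppose that their pairs of sides differ, as pairs of
  homotopy classes. Then $\hat\sigma$ and $\hat\tau$ are not homotopic, and
  $i(\hat\sigma,\hat\tau)\le k-1$.
\end{Lemma}
\begin{proof}
  The point $x$ cuts a core into arcs on $S$, which we call its
  \emph{pieces}. A closed core has one piece and an arc has two. The
  classes of the pieces determine the classes of the sides. Hence at most
  one piece of $\sigma$ is homotopic to a piece of $\tau$, and this can
  happen only for arcs.

  \emph{Step 1: the blow-ups are not homotopic.} The lifts of $E$ are
  disjoint lines. They cut the universal cover of $\hat S$ into copies of
  the universal cover of $\hat S\setminus E\cong S$. No piece can be
  homotoped into $x$, so a lift of $\hat\sigma$ crosses each line at most
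  once. The lines it crosses are therefore determined by the homotopy class
  of $\hat\sigma$. Two consecutive lines, or a line and an endpoint,
  determine the class of the piece between them. So the class of
  $\hat\sigma$ determines the pieces of $\sigma$, and hence its sides.

  \emph{Step 2: counting intersections.} Realize the pieces as geodesics
  for a complete finite-area hyperbolic metric on $S$. If two of them
  coincide, replace them by parallel copies bounding a thin strip, ordered
  so that the ends of $\sigma$ and $\tau$ alternate around $x$. Let $r$ be
  the number of intersections of $\sigma$ and $\tau$ away from $x$. Count
  as corners of a complementary region all its visits to crossings, to $x$,
  and to endpoints. Then, apart from the thin strip, no complementary
  region of $\sigma\cup\tau$ is an unpunctured disk with at most two
  corners. There are two cases.

  \begin{enumerate}
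    \item The ends of $\sigma$ and $\tau$ alternate around $x$. The
      blow-ups can be drawn disjointly inside the M\"obius band, so
      $i(\hat\sigma,\hat\tau)\le r$. Move the puncture $x$ slightly into
      one of the four sectors at the crossing, choosing the thin strip if
      there is one. This turns $\sigma,\tau$ into a side of each, with
      $r+1$ intersections and no bigon or half-bigon. By Lemma~\ref{bigon},
      $r+1\le k$.
    \item The ends do not alternate. Then there is no thin strip. The
      blow-ups can be drawn with one crossing inside the M\"obius band, so
      $i(\hat\sigma,\hat\tau)\le r+1$. Push $\sigma$ and $\tau$ across each
      other at $x$, creating a small disk that contains $x$. We obtain a
      side of each, with $r+2$ intersections. Each old corner at $x$ has
      become one or two corners at the new crossings, so there is no bigon
      or half-bigon. By Lemma~\ref{bigon}, $r+2\le k$.
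  \end{enumerate}
  The bound by $k$ is valid even if the two chosen sides are homotopic,
  because $i(\alpha,\alpha)\le1$ for every strand. In both cases
  $i(\hat\sigma,\hat\tau)\le k-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{removal}]
  Let $\mc A'$ be given by Corollary~\ref{fill}. For each
  $a\in\bar{\mc A}$, choose a spanning tree of $\mc A'\cap G_a$. These
  trees have $|\mc A'|-|\bar{\mc A}|$ edges in total. Choose a core for
  each edge, and let $\hat{\mc A}$ be the set of their blow-ups. By
  Lemma~\ref{blowup}, it is a $(k-1)$-system of size
  $|\mc A'|-|\bar{\mc A}|\ge|\mc A|-|\bar{\mc A}|$.
\end{proof}

\section{Discussion and Corollaries}
\subsection{Closed curves}
Let $N_k(g,n)$ be the largest size of a $k$-system of essential
non-peripheral closed curves on $S_{g,n}$. The problem of estimating it goes
back to Juvan, Malni\v c and Mohar \cite{JMM}. Greene \cite{G} proved an
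upper bound of order $|\chi|^{k+1}\log|\chi|$, and Aougab and Gaster
\cite{AG} removed the logarithm for $k=1$. In fixed genus, the growth is
linear for $k=1$ \cite{MRT} and cubic for $k=2$ \cite{ABG}. Greene asked for
the growth of $N_3(1,n)$, which he placed between $n^3$ and $n^4\log n$.
Proposition~\ref{removal} gives the leading term for all $k\ge2$. For
example, $N_3(1,n)=\frac12n^3+O(n^2)$.

\begin{Corollary}\label{curves}
  Fix $g\ge0$ and $k\ge2$. As $n\to\infty$,
  \[ N_k(g,n)=\begin{cases}
    \dfrac{n^{k+1}}{(k+1)!}+O(n^k)&\text{if $k$ is even},\\[3mm]
    (2g+1)\dfrac{n^k}{k!}+O(n^{k-1})&\text{if $k$ is odd}.
  \end{cases} \]
\end{Corollary}
\begin{proof}
  \emph{Upper bound.} Let $e_1,\dots,e_c$ be the classes of the crosscaps in
  $H_1(S^c_{g,0};\Z/2)$. For $0\le j\le k$ and $c=k-j$, let $f_j(n)$ be the
  largest size of a $j$-system of closed strands on $S^c_{g,n}$ whose
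  classes have the form $h+e_1+\dots+e_c$ with $h\in H_1(S_{g,0};\Z/2)$.
  Then $N_k(g,n)\le f_k(n)$. Blowing up adds the class of the new crosscap,
  so Proposition~\ref{removal} gives
  \[ f_j(n)\le f_j(n-1)+f_{j-1}(n-1)\qquad(1\le j<k,\ n\ge4). \]
  For $j=k$ we must add $1$ on the right, for the curve encircling only
  $x$. It therefore suffices to show that $f_0(n)\le n+O(1)$ for even $k$,
  and that $f_0(n)\le2g+1$ for odd $k$. Consider $q$ disjoint curves
  counted by $f_0(n)$.

  If $k$ is even, these curves are two-sided and non-separating. Cutting
  along them leaves pieces of negative Euler characteristic. Such a piece
  $R$ has at most $3|\chi(R)|$ boundary components and punctures. So
  $2q+n\le3(2g+k+n-2)$, as required.

  If $k$ is odd, disjointness forces the classes $h_1,\dots,h_q$ to satisfy
  $h_u\cdot h_v=1$ for $u\ne v$, while $h_u\cdot h_u=0$. This matrix has
  rank at least $q-1$ over $\Z/2$, so $q\le2g+1$.

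  \emph{Lower bound.} Place the row of cells from Section~\ref{secex}, with
  $n$ punctures and no handles, inside a disk on the closed surface of
  genus $g$. Truncate the routes at the two ends of the row. Routes with a
  given number of switches are distinguished by their intersection numbers
  mod $2$ with the segments joining consecutive punctures.

  For even $k$, close up all routes with $k+1$ switches by one common path
  in the disk, outside the row. By Lemmas~\ref{overlap} and~\ref{routes},
  two of the resulting curves have intersection number at most $k+1$. This
  number is even, so it is at most $k$. Discarding the peripheral curves
  leaves at least $\binom n{k+1}-n$.

  For odd $k$ and $g=0$, use the system just built for $k-1$. For odd $k$
  and $g\ge1$, we insert routes into a construction from \cite{MRT,G}.
  Identify opposite sides of a regular $(4g+2)$-gon. Joining the midpoints
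  of opposite sides gives $2g+1$ curves, which cross pairwise once at the
  centre. Put our disk at the centre and erase the curves inside it. Join
  $2g+1$ consecutive loose ends to the common start of the routes with $k$
  switches, and the other $2g+1$ to their common end, by paths with
  disjoint interiors. Each choice of a curve and a route gives a
  non-separating curve, and these $(2g+1)\binom nk$ curves are pairwise
  non-homotopic. By Lemmas~\ref{overlap} and~\ref{routes}, two of them
  coming from the same curve intersect at most $k$ times. Two coming from
  different curves have intersection number at most $k+1$. This number is
  odd, so it is at most $k$.
\end{proof}

\subsection{Further Questions}
The two parts of Lemma~\ref{nibs} combine to give
$A_2(g,n)\le2|\chi|(|\chi|+1)(|\chi|+2)$. The Smith--Przytycki formula is
therefore never off by more than a factor of $2$.

\begin{Question}
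  Is $A_k(g,1)$ asymptotic to $(4g)^{k+1}/(k+1)!$ for every $k\ge1$? For
  $k=1$ this is true: our examples have $8g^2-8g$ arcs, and the maximum is
  $8g^2-4g$.
\end{Question}

Theorem~\ref{main} contradicts the formula whenever $g$ is large and
$n\le\frac25g$. It gives no counterexample when the punctures greatly
outnumber the handles.

\begin{Question}
  For fixed $g$, does $A_2(g,n)=|\chi|(|\chi|+1)(|\chi|+2)$ hold for all
  large $n$? What is the smallest genus in which the formula fails for some
  $n$?
\end{Question}

\begin{thebibliography}{MRT}
\bibitem[ABG]{ABG} T.~Aougab, I.~Biringer and J.~Gaster, \emph{Packing
  curves on surfaces with few intersections}, arXiv:1610.06514.
\bibitem[AG]{AG} T.~Aougab and J.~Gaster, \emph{From arcs to curves:
  quadratic growth of 1-systems}, arXiv:2508.05555.
\bibitem[B]{B} A.~Bar-Natan, \emph{Arcs on punctured disks intersecting at
  most twice with endpoints on the boundary}, arXiv:1708.06402.
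\bibitem[D]{D} S.~Douba, \emph{2-systems of arcs on spheres with prescribed
  endpoints}, Michigan Math. J.
\bibitem[E]{E} D.~B.~A.~Epstein, \emph{Curves on 2-manifolds and isotopies},
  Acta Math. \textbf{115} (1966), 83--107.
\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
  groups}, Princeton University Press, 2012.
\bibitem[G]{G} J.~E.~Greene, \emph{On curves intersecting at most once, II},
  arXiv:1811.01413.
\bibitem[HS]{HS} J.~Hass and P.~Scott, \emph{Intersections of curves on
  surfaces}, Israel J. Math. \textbf{51} (1985), 90--120.
\bibitem[JMM]{JMM} M.~Juvan, A.~Malni\v c and B.~Mohar, \emph{Systems of
  curves on surfaces}, J. Combin. Theory Ser. B \textbf{68} (1996), 7--22.
\bibitem[KLS]{KLS} A.~Kent, C.~J.~Leininger and S.~Schleimer, \emph{Trees
  and mapping class groups}, J. Reine Angew. Math. \textbf{637} (2009),
  1--21.
\bibitem[MRT]{MRT} J.~Malestein, I.~Rivin and L.~Theran, \emph{Topological
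  designs}, Geom. Dedicata \textbf{168} (2014), 221--233.
\bibitem[P]{P} P.~Przytycki, \emph{Arcs intersecting at most once}, Geom.
  Funct. Anal. \textbf{25} (2015), 658--670.
\bibitem[SP]{SP} C.~Smith and P.~Przytycki, \emph{Arcs on spheres
  intersecting at most twice}, arXiv:1707.07818.
\end{thebibliography}
\end{document}
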